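\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TG}{\mathbb{T}G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\de}{\mathrm{d}}
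\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\da}{\dashrightarrow}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Mult}{\on{Mult}}
\newcommand{\Pair}{\on{Pair}}
\newcommand{\id}{\on{id}}
\newcommand{\pr}{\on{pr}}
\newcommand{\gr}{\on{gr}}
\newcommand{\per}{\on{per}}

\begin{document}
\sloppy
\title{Integration of Manin pairs in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li-Bland and Meinrenken integrate a finite-dimensional Manin pair $(\EE,A)$ to a multiplicative morphism of Manin pairs over a Lie groupoid $G$ with Lie algebroid $A$, assuming that the jet groupoid of $G$ acts on $\EE$. We remove the restriction on the dimension, and replace the equivariance assumption by necessary and sufficient conditions. For source-connected groupoids modelled on convenient vector spaces, an integration exists exactly when $\EE/A\subset A^*$ is invariant under the cotangent groupoid and certain periods vanish. Invariance is automatic for Banach Manin pairs, for exact Courant algebroids and for doubles $A\oplus A^*$, but fails for a nuclear Fr\'echet Manin triple. Over a groupoid with arbitrary source fibers, the integrations are the splittings of a canonical \'etale morphism. In particular, twisted Dirac structures and (quasi-)Lie bialgebroids integrate in infinite dimensions, with no regularity assumption on the groupoid.
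\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Drinfeld \cite{dri}, every finite-dimensional Lie bialgebra comes from a multiplicative Poisson structure on the simply connected Lie group. There are similar theorems for source-simply connected Lie groupoids. They are due to Mackenzie--Xu \cite{mx} for Lie bialgebroids, to Bursztyn, Crainic, Weinstein and Zhu \cite{bcwz} for twisted Dirac structures, and to Iglesias-Ponte, Laurent-Gengoux and Xu \cite{ilx} for quasi-Lie bialgebroids.

Li-Bland and Meinrenken \cite{lbm} derived all of them from one statement. Let $(\EE,A)$ be a \emph{Manin pair} over $M$, that is, a Courant algebroid with a Dirac structure, and let $G\rra M$ be a Lie groupoid integrating $A$. Suppose that the Courant bracket integrates to a suitable action of the jet groupoid $J^1(G)$ on $\EE$, as it does when $G$ is source-simply connected. They construct a morphism of multiplicative Manin pairs
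\begin{equation}\label{eq:R}
R\colon (\TG,TG)\da(\EE\times\ol{\EE},A\times A)
\end{equation}
covering $(\tz,\sz)$, whose units are the graph of
\[ \alpha=(\an,-\pr_{A^*})\colon \EE\to TM\oplus A^*.\]
Here $\an$ is the anchor and $\pr_{A^*}\zeta=\la\zeta,\cdot\ra|_A$. We call any such $R$ an \emph{integration of $(\EE,A)$ over $G$} (Definition \ref{def:int}).

Many Manin pairs of interest are infinite-dimensional, for example those attached to loop algebras, to operator ideals \cite{tum}, and to spaces of connections \cite{cgm}. The construction of \cite{lbm} does not apply to them. It uses local bisections, flows of vector fields, and Lie's second theorem for representations, and none of these is available for general Fr\'echet manifolds. It also uses that the metric identifies $\EE$ with $\EE^*$, which often fails already for Banach spaces. The closest result in infinite dimensions, due to Rahangdale \cite{rah}, concerns $M=\on{pt}$. It integrates a Lie bialgebra $(\g,\bb)$, with $\bb\subset\g^*$, over a regular $1$-connected Lie group, assuming that the coadjoint action restricts to a smooth action on $\bb$.

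In this article, manifolds are modelled on \emph{convenient} vector spaces \cite{km}. These include all Banach, Fr\'echet and complete locally convex spaces. Metrics are only weakly nondegenerate, $A$ need not have a complement in $\EE$, and no regularity is assumed of $G$.
\medskip

\noindent{\bf Theorem A1.}
\emph{Let $(\EE,A)$ be a Manin pair, and let $G\rra M$ be a Lie groupoid integrating $A$ whose source fibers are connected and have $H^1(\,\cdot\,,\R)=0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\pr_{A^*}\colon\EE\to A^*$ has local right inverses (for example, $\EE=A\oplus A^*$);
\item[(ii)] $\EE$ is exact;
\item[(iii)] $G$ and $\EE$ are modelled on Banach spaces.
\end{enumerate}
Then $(\EE,A)$ has a unique integration over $G$.}
\medskip

One would like to omit (i)--(iii) altogether. This is impossible: Proposition \ref{prop:counter} gives a nuclear Fr\'echet Manin triple with no integration over a contractible Lie group. The exact condition involves the cotangent groupoid $T^*G\rra A^*$. Call a map into $A^*$ \emph{liftable} if it is locally the composition of $\pr_{A^*}$ with a smooth map into $\EE$. We say that \emph{$\EE/A$ is $G$-invariant} if
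\begin{equation}\label{eq:inv}
\sz\circ\mu \text{ is liftable}\ \Leftrightarrow\ \tz\circ\mu\text{ is liftable},
\end{equation}
for every smooth map $\mu$ from a finite-dimensional manifold into $T^*G$. For a Manin triple $(\dd,\g,\bb)$, this is the assumption on the coadjoint action made in \cite{rah}.

In place of the jet groupoid we use a reduction $\VV$ of the bundle $\tz^*\EE\oplus\ol{\TG}$. Its elements are equivalence classes $[\zeta',x]$ of pairs with $\tz(x)=\alpha(\zeta')$. It restricts to $\EE$ over the units, and it has a canonical flat connection along the source fibers. If $\EE/A$ is $G$-invariant, then parallel transport is obtained by integrating closed $1$-forms, and the holonomy is given by \emph{period homomorphisms}
\[ \per_m\colon \pi_1(\sz^{-1}(m),m)\to\Hom(\EE_m/A_m,A_m).\]

\noindent{\bf Theorem A2.}
\emph{Let $(\EE,A)$ be any Manin pair, and let $G$ be a source-connected Lie groupoid integrating $A$. An integration over $G$ exists if and only if $\EE/A$ is $G$-invariant and all $\per_m$ vanish. It is then unique, and for $x\in\TG|_g$ it is given by
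\begin{equation}\label{eq:explicit}
x\sim_R(\zeta',\zeta)\ \Leftrightarrow\ \tz(x)=\alpha(\zeta'),\quad [\zeta',x]=\on{Par}_g[\zeta,\alpha(\zeta)],
\end{equation}
where $\on{Par}_g$ is parallel transport from $\sz(g)$ to $g$. The invariance condition holds in each of the cases (i)--(iii).}
\medskip

If the source fibers are disconnected, there are further obstructions, and uniqueness may fail. Let $G^0\subset G$ be the source-connected component. Let $\ZZ\to M$ be the sheaf of Courant automorphisms of $\EE$ that cover the identity and fix $A$ pointwise. It is a sheaf of real vector spaces, which we regard as an \'etale groupoid.
\medskip

\noindent{\bf Theorem B.}
\emph{Let $G$ be any Lie groupoid integrating $A$, and suppose that $\EE/A$ is $G^0$-invariant. There is a canonical exact sequence of Lie groupoids
\[ 1\to\ZZ\to G_\EE\xrightarrow{\ \varpi\ } G,\]
where $\varpi$ is a local diffeomorphism whose image contains $G^0$. The Manin pair has a canonical integration over $G_\EE$. Pulling it back gives a bijection from the smooth groupoid morphisms $G\to G_\EE$ that split $\varpi$ onto the integrations over $G$.}
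\medskip

By Theorem A2, the hypothesis is necessary for an integration over $G$ to exist, and it holds in cases (i)--(iii). Thus Theorem B applies to every finite-dimensional Manin pair and every $G$. The equivariant structures of \cite{lbm} give splittings of $\varpi$. Section \ref{subsec:finite} contains other criteria for a splitting, and a compact groupoid for which $\varpi$ is onto and the periods vanish, but no splitting exists.

The idea of integrating cocycles through closed $1$-forms and their periods goes back to van Est; for locally convex Lie groups see Neeb \cite{neeb}. The construction of $\VV$ is modelled on the reduction of Courant algebroids \cite{bcg}. Shaltut \cite{sha} proved Lie's second theorem for morphisms into Banach Lie groupoids. Together with the method of \cite{bc}, this suggests another route to case (ii) for source-simply connected $G$. In finite dimensions, Theorem B is in the spirit of the description of quasi-Poisson groupoids by shifted Poisson structures \cite{saf}, and obstructions of a similar kind appear in the theory of symplectic gerbes \cite{cfm}. Our results have two limits. The groupoid $G$ is assumed to exist. Also, Courant brackets are defined on all smooth local sections, so the partial structures of \cite{pc} are not treated in general.

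Section \ref{sec:prelim} sets up the infinite-dimensional framework. Section \ref{sec:flat} constructs the flat connection and its parallel transport. The three theorems are proved in Section \ref{sec:int}. Section \ref{sec:special} gives the counterexample, and the applications to Dirac structures, Lie bialgebroids and finite-dimensional groupoids. Three bracket calculations are collected in Appendix \ref{app}.

\bigskip
{\bf Notation and conventions.}
Our signs are those of \cite{lbm}. The letters $\sz,\tz$ denote the source and target maps of $G$, and also those of $TG$, $T^*G$ and $\TG=TG\oplus T^*G$. A bar reverses the sign of a metric. Sections are local sections. Bundle maps are smooth, and so are the inverses of bundle isomorphisms. Manifolds need not be Hausdorff or second countable; the groupoid $G_\EE$ can fail to be either.

\section{Lie groupoids and Courant algebroids}\label{sec:prelim}

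\subsection{Basic definitions}\label{subsec:basic}
We use the following facts from \cite{km}. A map is smooth if and only if it takes smooth curves to smooth curves. A set is open if and only if its preimages under smooth curves are open. Smooth curves in a convenient vector space $V$ have integrals, which depend smoothly on parameters. The space $V^*$ of bounded linear functionals is convenient and separates points, and the pairing is smooth. Hence dual bundles, differential forms and Lie derivatives are defined by the usual formulas in charts. For Banach and Fr\'echet manifolds, smoothness has its usual meaning. We write $\p_X$ for the directional derivative in a trivialization.

A \emph{subbundle} is an injective map of vector bundles $A\to E$ such that a curve in $A$ is smooth whenever its image in $E$ is smooth. A \emph{submersion} is a map which in suitable charts is a projection $(x,y)\mapsto x$. Such a chart domain $W$ is called a \emph{box} if
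\[ (x,y)\in W,\ 0\le t\le1\ \Rightarrow\ (x,ty)\in W.\]
The fibers of a box, called \emph{plaques}, are connected. Every neighborhood of a point contains a box around it. Indeed, for a chart domain $W$ centered at the point, the set of $(x,y)$ with $(x,ty)\in W$ for all $t\in[0,1]$ is open, by compactness of $[0,1]$.

A \emph{Lie groupoid} $G\rra M$ has smooth structure maps, with $\sz,\tz$ submersions. Then $\Mult\colon G^{(2)}\to G$ is a submersion as well. Boxes in $G$ are always boxes for $\sz$. Since the plaques form an open cover of each source fiber,
\begin{equation}\label{eq:conn}
\text{a set that contains $M$, and every plaque it meets, contains $G^0$.}
\end{equation}
Applied to the interior of $G^0$, this shows that $G^0$ is open.

Let $A$ be the Lie algebroid of $G$. The left- and right-invariant vector fields $\xi^L,\xi^R$ give isomorphisms $\sz^*A\cong\ker T\tz$ and $\tz^*A\cong\ker T\sz$. We have $\sz(\xi^L)=\an(\xi)=-\tz(\xi^R)$, and $\xi^L-\xi^R=\an(\xi)$ along $M$. Furthermore,
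\[ [\xi^L,\eta^L]=[\xi,\eta]^L,\qquad[\xi^R,\eta^R]=-[\xi,\eta]^R,\qquad[\xi^L,\eta^R]=0.\]
The cotangent groupoid $T^*G\rra A^*=\on{ann}(TM)$ is defined by
\[ \la\sz(\mu),\xi\ra=\mu(\xi^L),\quad\la\tz(\mu),\xi\ra=\mu(\xi^R),\quad(\mu_1\circ\mu_2)(v_1\circ v_2)=\mu_1(v_1)+\mu_2(v_2).\]
Submersion charts show that the source and target of $\TG\rra TM\oplus A^*$, viewed as bundle maps over $G$, have local right inverses.

\subsection{Courant algebroids}
A \emph{metric} on a vector bundle $\EE\to M$ is a smooth symmetric bilinear form with zero kernel on each fiber. A \emph{Courant algebroid} is a vector bundle with a metric, mutually adjoint bundle maps $\an\colon\EE\to TM$ and $\an^*\colon T^*M\to\EE$, and a bracket on its sheaf of sections. We require the usual axioms
\begin{equation}\label{eq:axioms}
\begin{split}
\Cour{\sigma_1,\Cour{\sigma_2,\sigma_3}}&=\Cour{\Cour{\sigma_1,\sigma_2},\sigma_3}+\Cour{\sigma_2,\Cour{\sigma_1,\sigma_3}},\\
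\an(\sigma_1)\la\sigma_2,\sigma_3\ra&=\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra+\la\sigma_2,\Cour{\sigma_1,\sigma_3}\ra,\\
\an^*\de\la\sigma_1,\sigma_2\ra&=\Cour{\sigma_1,\sigma_2}+\Cour{\sigma_2,\sigma_1}.
\end{split}
\end{equation}
We also require that in local trivializations
\begin{equation}\label{eq:local}
\Cour{\sigma_1,\sigma_2}=c(\sigma_1,\sigma_2)+\p_{\an(\sigma_1)}\sigma_2-\p_{\an(\sigma_2)}\sigma_1+\an^*\la\de\sigma_1,\sigma_2\ra,
\end{equation}
with $c$ smooth and fiberwise bilinear. In finite dimensions, \eqref{eq:local} follows from \eqref{eq:axioms}. By the usual arguments, $\an$ preserves brackets, $\an\circ\an^*=0$, and $\Cour{\sigma,\an^*\nu}=\an^*\Lie_{\an(\sigma)}\nu$.

The standard Courant algebroid $\T M$ is an example. So is its twist $\T_\eta M$ by a closed $3$-form, whose bracket has the extra term $\iota_{X_1}\iota_{X_2}\eta$. We call $\EE$ \emph{exact} if $0\to T^*M\to\EE\to TM\to0$ is a locally split exact sequence of vector bundles. Products of Courant algebroids are defined by \eqref{eq:local} with $c=c_1\oplus c_2$. (The Jacobiator, paired with a fourth section, is totally skew-symmetric. It therefore depends only on the values of the sections, and it vanishes on constant sections.)

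A subspace $L$ is \emph{Lagrangian} if $L^\perp=L$. A \emph{Manin pair} $(\EE,A)$ is a Courant algebroid with a Lagrangian subbundle whose sections are closed under the bracket.

\subsection{Sections along maps}
Let $\Phi\colon P\to M$ be smooth. A \emph{$\Phi$-section} is a section $\sigma$ of $\Phi^*\EE$ together with a vector field $X$ on $P$ such that $\an(\sigma)=T\Phi(X)$. For three $\Phi$-sections, put
\begin{equation}\label{eq:ups}
\Upsilon(\sigma_1,\sigma_2,\sigma_3)=\la c(\sigma_1,\sigma_2)+\p_{X_1}\sigma_2-\p_{X_2}\sigma_1,\ \sigma_3\ra+\la\p_{X_3}\sigma_1,\sigma_2\ra.
\end{equation}
For $\Phi=\id$ this is $\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra$. In general it is independent of the trivialization. Indeed, a transition function $u$ satisfies $\p_{X_i}(u\circ\Phi)=\p_{\an(\sigma_i)}u$, so its derivatives cancel against the change of $c$ just as for $\Phi=\id$.

\begin{lemma}\label{lem:tensor}
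Let $S\subset M$ be a split submanifold, and let $L\subset\EE|_S$ be an isotropic subbundle with $\an(L)\subset TS$. There is a skew-symmetric trilinear form $\Upsilon_L$ on the fibers of $L$ such that $\Upsilon=\Upsilon_L$ on all $L$-valued $\Phi$-sections, for all $\Phi\colon P\to S$.
\end{lemma}
\begin{proof}
Let $\tau_i$ be sections of $\EE$ that restrict to sections of $L$. By \eqref{eq:axioms}, the function $\la\Cour{\tau_1,\tau_2},\tau_3\ra|_S$ is skew-symmetric. At a given point it depends only on the value of $\tau_3$, hence only on the values of all $\tau_i$. This defines $\Upsilon_L$.

Given $L$-valued $\Phi$-sections $\sigma_i$ and $p\in P$, choose such $\tau_i$ with $\tau_i(\Phi(p))=\sigma_i(p)$. The derivative of $\sigma_i-\tau_i\circ\Phi$ at $p$ takes values in $L$. Since $L$ is isotropic, it does not contribute to \eqref{eq:ups} at $p$.
\end{proof}

If $L$ is Lagrangian, then $\Upsilon_L=0$ says that $L$ is a Dirac structure with support on $S$.

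\section{A flat connection}\label{sec:flat}

From now on $(\EE,A)$ is a Manin pair, and $G\rra M$ is a Lie groupoid integrating $A$.

\subsection{Integrations}
Identify $G$ with the graph of $(\tz,\sz)$ in $M\times M\times G$. The Courant algebroid $\FF=\EE\times\ol\EE\times\ol{\TG}$ restricts to the bundle
\[ \WW=\FF|_G=\tz^*\EE\oplus\sz^*\ol\EE\oplus\ol{\TG}.\]
We write its elements as $w=(\zeta',\zeta,x)$, with $x=v+\mu$. It is a subgroupoid of $\Pair(\EE)\times\TG$. Its metric is additive under the multiplication, and so changes sign under inversion.

Let $C=A\oplus T^*M$. Define bundle maps $\lambda\colon\tz^*C\to\WW$ and $\rho\colon\sz^*C\to\WW$ by
\[ \lambda(\xi+\nu)=(\xi+\an^*\nu,\ 0,\ -\xi^R+\tz^*\nu),\qquad\rho(\xi+\nu)=(0,\ \xi+\an^*\nu,\ \xi^L-\sz^*\nu).\]
Their last components are isomorphisms onto $\ker(\sz)\subset\TG$ and $\ker(\tz)\subset\TG$, respectively. In particular, $\lambda$ and $\rho$ have local left inverses. Let $I$ and $J$ be their images. From the definitions,
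\begin{equation}\label{eq:perp}
I^\perp=\{\tz(x)=\alpha(\zeta')\},\qquad J^\perp=\{\sz(x)=\alpha(\zeta)\}.
\end{equation}
It follows that $I+J$ is isotropic, and that the anchor of $\FF$ takes $(I+J)^\perp$ into the tangent bundle of the graph. For $\gamma\in C$ we have
\begin{equation}\label{eq:mult}
\lambda(\gamma)_g\circ0_h=\lambda(\gamma)_{gh},\qquad0_g\circ\rho(\gamma)_h=\rho(\gamma)_{gh},\qquad\lambda(\gamma)^{-1}=\rho(\gamma).
\end{equation}
Put $\gr(\alpha)=\{(\zeta,\zeta,\alpha(\zeta))\}\subset\WW|_M$. Along the units,
\begin{equation}\label{eq:sum}
\lambda(\gamma)+\rho(\gamma)\in\gr(\alpha).
\end{equation}

\begin{definition}\label{def:int}
An \emph{integration} of $(\EE,A)$ over $G$ is a Lagrangian subbundle $R\subset\WW$ such that
\begin{enumerate}
\item[(a)] $R$ is a subgroupoid with units $\gr(\alpha)$, whose source map $R\to\sz^*\EE$ has local right inverses;
\item[(b)] $\Upsilon_R=0$.
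\end{enumerate}
\end{definition}

The right inverses in (a) express that the source map is a submersion, as for any Lie groupoid. By (a) and \eqref{eq:perp} we have $R\subset(I+J)^\perp$. Hence (b) makes sense, and says that $R$ is a Courant morphism $\TG\da\EE\times\ol\EE$. By Lemma \ref{lem:linear}(b) below, it is automatically a morphism of Manin pairs \eqref{eq:R}.

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:add}
Let $\Phi\colon P\to G$ be smooth. Let $w_i=(\zeta_i',\zeta_i,v_i+\mu_i)$ be $\Phi$-sections of $\FF$ with vector fields $X_i$, and put $y_i=X_i+\Phi^*\mu_i\in\Gamma(\T P)$. Then
\begin{equation}\label{eq:three}
\Upsilon(w_1,w_2,w_3)=\Upsilon(\zeta_1',\zeta_2',\zeta_3')-\Upsilon(\zeta_1,\zeta_2,\zeta_3)-\la\Cour{y_1,y_2},y_3\ra.
\end{equation}
For fixed $X_i$, this expression is additive under the multiplication of $\WW$. In particular, it vanishes on units and changes sign under inversion.
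\end{lemma}

\subsection{The connection}
For $\xi\in\Gamma(A)$, the section $(\xi,0,-\xi^R)$ of $\FF$ has anchor tangent to $G$. By \eqref{eq:local}, the bracket with this section restricts to an operator $D_\xi$ on $\Gamma(\WW)$. Locally, it is $\p_{-\xi^R}$ plus a bundle map. It preserves the metric and the three summands of $\WW$, and on $\sz^*\EE$ it is the trivial connection along the source fibers. By \eqref{eq:axioms} and the bracket relations for invariant vector fields,
\begin{equation}\label{eq:D}
[D_\xi,D_\eta]=D_{[\xi,\eta]},\quad D_\xi\lambda(\eta+\nu)=\lambda([\xi,\eta]+\Lie_{\an(\xi)}\nu),\quad D_\xi\rho(\eta+\nu)=0
\end{equation}
for $\eta+\nu\in\Gamma(C)$. For an operator of this form, preserving a subbundle is a tensorial condition, which may be tested on one section through each point. Thus $D_\xi$ preserves $I$ and $I^\perp$. The following is proved in Appendix \ref{app}.

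\begin{lemma}\label{lem:jet}
If $\xi$ vanishes at $\tz(g)$ and $w|_g\in I^\perp$, then $(D_\xi w)|_g\in I$.
\end{lemma}

Define
\[ \VV=\{(\zeta',0,x)\in I^\perp\}/I,\qquad\text{so that}\qquad I^\perp/I=\VV\oplus\sz^*\ol\EE.\]
It inherits a symmetric bilinear form, and we write its elements as $[\zeta',x]$. Outside the Banach setting we do not know at this stage that $\VV$ is locally trivial, and we shall not need it. A map into $\VV$ is called smooth if it lifts locally to a smooth map into $\WW$. A local left inverse of $\lambda$ singles out one such lift, so smoothness can be tested on curves.

\begin{proposition}\label{prop:flat}
The formula $\nabla_{-\xi^R}[w]=[D_\xi w]$ defines a flat connection on $\VV$ along the source fibers, preserving the bilinear form. The maps
\begin{align*}
j&\colon\sz^*C\to\VV,& j(\xi+\nu)&=[0,\xi^L-\sz^*\nu],\\
q&\colon\VV\to\sz^*(TM\oplus A^*),& q[\zeta',x]&=\sz(x)
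\end{align*}
are parallel. The map $\kappa\colon\EE\to\VV|_M$, $\zeta\mapsto[\zeta,\alpha(\zeta)]$ is an isometric isomorphism, with $\kappa(\xi+\an^*\nu)=j(\xi+\nu)$.
\end{proposition}
\begin{proof}
Trivialize $A$ locally. The operators $D_\xi$ for constant $\xi$ define a smooth connection $\nabla'$ on $\WW$ along the source fibers, preserving $I$, $I^\perp$ and the summands. By Lemma \ref{lem:jet}, the tensor $D_\xi-\nabla'_{-\xi^R}$ takes $I^\perp$ to $I$, for every section $\xi$. Hence the induced connection on $\VV$, and on its pull-backs, does not depend on the trivialization. For constant $\xi,\eta$, the curvature of $\nabla'$ is $D_{[\xi,\eta]}-\nabla'_{-[\xi,\eta]^R}$, which also takes $I^\perp$ to $I$. So $\nabla$ is flat.

The last identity in \eqref{eq:D} shows that $j$ is parallel. So is $q$, whose components are the pairings with the sections $\rho(\gamma)$, up to sign.

Let $(\zeta',0,x)\in I^\perp|_M$. There is a unique $\lambda(\gamma)$, depending smoothly on $x$, whose subtraction turns $x$ into a unit. The result has the form $(\zeta,0,\alpha(\zeta))$, by \eqref{eq:perp}. Thus $\kappa$ is an isomorphism. It is isometric because the units of $\TG$ are isotropic. The last claim is \eqref{eq:sum}.
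\end{proof}

\subsection{Parallel transport}\label{subsec:transport}
Linear differential equations in Fr\'echet spaces need not be solvable, so flatness alone does not produce parallel sections. We say that $\nabla$ \emph{has parallel transport} if over every box $W$ there is an isomorphism $\VV|_W\cong\sz^*(\VV|_{y=0})$ taking $\nabla$ to the trivial connection.

\begin{proposition}\label{prop:transport}
The connection $\nabla$ has parallel transport if $\EE/A$ is $G$-invariant, or if $\EE$ is exact, or if $G$ and $\EE$ are modelled on Banach spaces.
\end{proposition}
\begin{proof}
We first establish the following in each of the three cases.
\begin{itemize}
\item[(P)] Let $f\colon\R^l\times\R^k\to G$ be smooth, with $\sz\circ f$ independent of the second variable. Then every smooth section $w_0$ of $f^*\VV$ over $\R^l\times\{0\}$ has a unique smooth extension that is parallel along $\R^k$.
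\end{itemize}

1) \emph{The invariant case.} Let $q'$ be the $A^*$-component of $q$. We claim that
\begin{equation}\label{eq:seq}
0\to\sz^*A\xrightarrow{\ j\ }\VV\xrightarrow{\ q'\ }\sz^*A^*
\end{equation}
is exact on smooth sections along any map. If $(0,0,\xi^L)=\lambda(\eta+\nu)$, then $\nu=0$, hence $\eta=0$ and $\xi=0$. Next, let $(\zeta',0,v+\mu)\in I^\perp$ have $\sz(\mu)=0$. Then $\mu=\tz^*\nu$, and after subtracting $\lambda(\nu)$ we have $\mu=0$. Now \eqref{eq:perp} gives $\zeta'\in A^\perp=A$. After subtracting $\lambda(\zeta')$ we are left with an element $(0,0,\xi^L)$. Each step preserves smoothness, which proves the claim.

By \eqref{eq:perp} and \eqref{eq:inv}, the map $b=q'(w_0)\colon\R^l\to A^*$ is liftable. Regard it as a map on $\R^l\times\R^k$. Locally, choose a smooth covector field $\mu$ along $f$ with $\sz(\mu)=b$. By \eqref{eq:inv} we may write $\tz(\mu)=-\pr_{A^*}\zeta'$ with $\zeta'$ smooth. Choose $v$ with $\tz(v)=\an(\zeta')$. Then $q'[\zeta',v+\mu]=b$. A partition of unity on $\R^l\times\R^k$ gives a global section $w_1$ with $q'(w_1)=b$.

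Since $q'$ is parallel, \eqref{eq:seq} shows that $\nabla w_1=j(\vartheta)$ in the $\R^k$-directions. Here $\vartheta$ is a smooth family of $1$-forms on $\R^k$, each with values in a single fiber of $A$. These forms are closed, because $\nabla$ is flat and $j$ is parallel and injective on $\sz^*A$. Write $w_0-w_1|_{\R^l\times\{0\}}=j(\xi_0)$. Integrating along straight segments, we obtain the required extension
\begin{equation}\label{eq:solution}
w(u,t)=w_1(u,t)+j\Big(\xi_0(u)-\int_0^t\vartheta_u\Big).
\end{equation}
The difference of two extensions is annihilated by $q'$. It is therefore $j(\xi)$ with $\xi$ constant along $\R^k$, and so it is zero.

2) \emph{The exact case.} Let $q''$ be the $TM$-component of $q$, and replace \eqref{eq:seq} by
\[ 0\to\sz^*T^*M\xrightarrow{\ j\ }\VV\xrightarrow{\ q''\ }\sz^*TM.\]
The first map is injective because $\an^*$ is. If $\sz(v)=0$, subtract some $\lambda(\xi)$ to get $v=0$. Then $\an(\zeta')=0$, so $\zeta'=\an^*\nu$. Subtracting $\lambda(\nu)$ leaves an element $(0,0,\sz^*\nu')$. So this sequence is exact on smooth sections. Local lifts through $q''$ are found by choosing first $v$, then $\zeta'$ with $\an(\zeta')=\tz(v)$, and then $\mu$ with $\tz(\mu)=-\pr_{A^*}\zeta'$. The rest of step 1 applies unchanged.

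3) \emph{The Banach case.} Here $\VV$ is the quotient of a Banach vector bundle by a locally split subbundle, hence is a Banach vector bundle. Property (P) is the standard result on flat connections, obtained from linear differential equations with parameters.

4) \emph{Conclusion.} Fix a smooth function $\chi\colon\R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. On a box, identify $\VV_{(x,0)}$ with $\VV_{(x,y)}$ by transport along $t\mapsto(x,\chi(t)y)$. By (P) with $l=k=1$, this identification and its inverse take smooth curves to smooth curves. So they are smooth. Let $y(u)$ be a smooth curve in the plaque over $x$. Applying (P) with $l=0$, $k=2$ to $(u,t)\mapsto(x,\chi(t)y(u))$, we see that the transport of a fixed element of $\VV_{(x,0)}$ is parallel along this curve.
\end{proof}

Suppose that $\nabla$ has parallel transport. Its parallel sections form a local system on $\sz^{-1}(m)$, whose holonomy acts on $\VV_m\cong\EE_m$. Since $j$ and $q$ are parallel, each holonomy operator $u$ fixes $A_m$ and satisfies $\pr_{A^*}\circ u=\pr_{A^*}$. Hence $u-\id\in\Hom(\EE_m/A_m,A_m)$, and this element is additive in the loop. This defines the \emph{period homomorphism} $\per_m$. By \eqref{eq:solution}, its value on a smooth loop takes $\zeta$ to $-\oint\vartheta$. Here $j(\vartheta)=\nabla w_1$, for any periodic section $w_1$ along the loop with $q'(w_1)=-\pr_{A^*}\zeta$.

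\section{Integration of Manin pairs}\label{sec:int}

\subsection{Local integrations}
\begin{definition}
Let $U\subset G$ be open. A family of isotropic subspaces $R_g\subset\WW_g$, $g\in U$, is \emph{admissible} if it contains $I+J$, and both projections $R\to\sz^*\EE$ and $R\to\tz^*\EE$ have local right inverses that are smooth as bundle maps into $\WW$.
\end{definition}

\begin{lemma}\label{lem:linear}
Let $R$ be admissible.
\begin{enumerate}
\item[(a)] $R$ is a Lagrangian subbundle, and the kernel of $R\to\sz^*\EE$ is $I$.
\item[(b)] For $v\in TG$, we have $(\zeta',\zeta,v)\in R$ if and only if $\zeta',\zeta\in A$ and $v=\zeta^L-(\zeta')^R$.
\item[(c)] $R/I$ is the graph of an isometric isomorphism $\phi\colon\sz^*\EE\to\VV$ over $U$, with
\begin{equation}\label{eq:compat}
\phi(\xi+\an^*\nu)=j(\xi+\nu).
\end{equation}
\end{enumerate}
Conversely, every $\phi$ as in (c) comes from an admissible family.
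\end{lemma}
\begin{proof}
(a) Let $w=(\zeta',0,x)\in R^\perp$. Since $w\in J^\perp$, we have $\sz(x)=0$. So $w-\lambda(\gamma)=(\zeta'',0,0)$ for some $\gamma$. This is orthogonal to $R$, which surjects onto $\tz^*\EE$. Hence $\zeta''=0$ and $w\in I$. This identifies the kernel. Since $R$ also surjects onto $\sz^*\EE$, it gives $R^\perp=R$. A local right inverse identifies $R$ with $\sz^*\EE\oplus\tz^*C$. The resulting map into $\WW$ has local left inverses, so $R$ is a subbundle.

(b) If $(\zeta',\zeta,v)\in R$, then \eqref{eq:perp} gives $\zeta',\zeta\in A^\perp=A$. Subtracting $\lambda(\zeta')+\rho(\zeta)$ leaves an element $(0,0,v')$. By (a) it lies in $I$, which forces $v'=0$. The converse holds since $I+J\subset R$.

(c) By (a), $R/I$ is the graph of a bundle map $\phi$. It is isometric because $R$ is isotropic, hence it is injective. Equation \eqref{eq:compat} says that $J\subset R$. Given $[\zeta',x]\in\VV$, choose $(\zeta',\zeta_0,x_0)\in R$ by means of a right inverse. Then $\tz(x-x_0)=0$, so adding some $\rho(\gamma)$ gives an element $(\zeta',\zeta,x)\in R$. This constructs a smooth inverse of $\phi$.

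Conversely, the preimage in $I^\perp$ of the graph of $\phi$ is isotropic and contains $I+J$. A local lift of $\phi$ gives a right inverse of the projection to $\sz^*\EE$. For the other projection, choose $x$ with $\tz(x)=\alpha(\zeta')$ and put $\zeta=\phi^{-1}[\zeta',x]$.
\end{proof}

\begin{definition}
A \emph{local integration} is an admissible family $R$ with $\Upsilon_R=0$.
\end{definition}

An integration $R$ satisfies $I+J\subset R^\perp=R$, and inversion exchanges its two projections. So it is a local integration on $G$.

\begin{lemma}\label{lem:const}
An admissible family satisfies $\Upsilon_R(I,\cdot,\cdot)=0$ if and only if $\phi$ is parallel. In this case $\Upsilon_R$ descends to a trilinear form on $R/I\cong\sz^*\EE$ that is locally constant along the source fibers.
\end{lemma}
\begin{proof}
The element $\lambda(\nu)$ is the image of the conormal covector $(\nu,0,-\tz^*\nu)$ under $\an_\FF^*$. The anchor preserves brackets, and a bracket of vector fields tangent to $G$ is tangent to $G$. Hence $\Upsilon_R(\cdot,\cdot,\lambda(\nu))=0$ in any case. Next,
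\[ \Upsilon_R(\lambda(\xi),w_1,w_2)=\la D_\xi w_1,w_2\ra.\]
This vanishes identically if and only if all $D_\xi$ preserve $R$, that is, if and only if $\phi$ is parallel.

Suppose that this holds. Let $w_i$ be sections of $R$ whose $\sz^*\EE$-components are pulled back from $M$. Then $D_\xi w_i\in\Gamma(I)$, by Lemma \ref{lem:linear}(a). By \eqref{eq:axioms}, the derivative of $\Upsilon_R(w_1,w_2,w_3)$ along $-\xi^R$ is the sum of the three terms in which one $w_i$ is replaced by $D_\xi w_i$. Each of these is zero.
\end{proof}

An element $u\in\ZZ$ is an isometry fixing $A$, so $u-\id$ takes values in $A$ and vanishes on $A$. Thus $u\mapsto u-\id$ turns composition into addition. The conditions for $\id+t(u-\id)$ to lie in $\ZZ$ are polynomial in $t$. They hold for all integers, hence for all $t\in\R$. So $\ZZ$ is a sheaf of real vector spaces.

\begin{lemma}\label{lem:unique}
Let $R_1$ be a local integration on a box $W$. The local integrations on $W$ are given exactly by the maps $\phi_1\circ\sz^*u$, with $u\in\ZZ(\sz(W))$. In particular, two local integrations that agree at a point of $W$ agree along its plaque.
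\end{lemma}
\begin{proof}
By Lemma \ref{lem:const}, a local integration has parallel $\phi$. The admissible families $R_2$ on $W$ with parallel $\phi_2$ are given by $\phi_2=\phi_1\circ\sz^*u$, where $u$ is an isometric bundle automorphism fixing $A$ and the image of $\an^*$. The last condition means that $u$ preserves the anchor.

Let $w_i=(\zeta_i',\sz^*\zeta_i,x_i)$ be sections of $R_2$. Then $(\zeta_i',\sz^*(u\zeta_i),x_i)$ are sections of $R_1$. So \eqref{eq:three} and $\Upsilon_{R_1}=0$ give
\[ \Upsilon_{R_2}(w_1,w_2,w_3)=\sz^*\big(\la\Cour{u\zeta_1,u\zeta_2},u\zeta_3\ra-\la\Cour{\zeta_1,\zeta_2},\zeta_3\ra\big).\]
This vanishes identically if and only if $u$ preserves the bracket.
\end{proof}

\begin{proposition}\label{prop:extend}
Suppose that $\nabla$ has parallel transport, and let $W$ be a box.
\begin{enumerate}
\item[(a)] There is a unique local integration $R^e$ on $W\cap\sz^{-1}(W\cap M)$ that equals $\gr(\alpha)\oplus I$ along $W\cap M$.
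\item[(b)] Every germ of a local integration at $g\in W$ extends to a local integration on $W\cap\sz^{-1}(O)$, for some neighborhood $O$ of $\sz(g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases we are given an isometric isomorphism satisfying \eqref{eq:compat} along a section $O\to W$ of $\sz$. In (a) it is $\kappa$, along the units. In (b) it is the given $\phi$, along a small section through $g$. Parallel transport extends it to a parallel isomorphism $\phi$ over $W\cap\sz^{-1}(O)$. By Proposition \ref{prop:flat}, the extension is isometric and satisfies \eqref{eq:compat}. So it defines an admissible family $R$.

By Lemma \ref{lem:const}, it remains to check that $\Upsilon_R$ vanishes along the section. In (b) this holds because $R$ agrees with the given local integration near the section. In (a) we have $R=\gr(\alpha)\oplus I$ along the units, and $\Upsilon_R(I,\cdot,\cdot)=0$. For $\zeta\in\Gamma(\EE)$, the section $(\zeta,\zeta,\alpha(\zeta))$ with the vector field $\an(\zeta)$ is a section along the inclusion $M\to G$, with values in the units of $\WW$. By Lemmas \ref{lem:tensor} and \ref{lem:add}, $\Upsilon_R$ vanishes on $\gr(\alpha)$. Uniqueness follows from Lemma \ref{lem:unique}.
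\end{proof}

\subsection{Products of local integrations}
Let $R',R''$ be admissible near composable arrows $g,h$. By \eqref{eq:perp}, elements $(\zeta_0,\zeta_1,x')\in R'_g$ and $(\zeta_1',\zeta_2,x'')\in R''_h$ are composable if and only if $\zeta_1=\zeta_1'$. Let $R'_g\circ R''_h\subset\WW_{gh}$ be the space of their products. It is isotropic, contains $I+J$ by \eqref{eq:mult}, and surjects onto both copies of $\EE$. By the proof of Lemma \ref{lem:linear}(a), it is Lagrangian, and its projection to $\EE_{\sz(h)}$ has kernel $I$.

Let $D'_\xi$ be the operator on $\Gamma(\WW)$ given by the bracket with $(0,\xi,\xi^L)$. The vector fields $Z=(\xi^L,-\xi^R)$ on $G^{(2)}$ span the kernel of $T\Mult$. Replacing $\p_{\xi^L}$ and $\p_{-\xi^R}$ by $\p_Z$, we pull back $D_\xi'$ and $D_\xi$ to operators on $\pr_1^*\WW$ and $\pr_2^*\WW$. On $\Mult^*\WW$ the operator $\p_Z$ is intrinsically defined. The following is proved in Appendix \ref{app}.

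\begin{lemma}\label{lem:leibniz}
Let $R',R''$ be local integrations, and let $w',w''$ be composable sections of $\pr_1^*R'$ and $\pr_2^*R''$. Then $D'_\xi w'$ and $D_\xi w''$ are again composable sections of these bundles, and
\[ \p_Z(w'\circ w'')=(D'_\xi w')\circ(D_\xi w'').\]
\end{lemma}

\begin{proposition}\label{prop:product}
Let $R',R''$ be local integrations near composable arrows $g_0,h_0$. There is a unique germ of a local integration $R$ at $g_0h_0$ such that $R_{gh}=R'_g\circ R''_h$ for all $(g,h)\in G^{(2)}$ near $(g_0,h_0)$.
\end{proposition}
\begin{proof}
Let $P\subset G^{(2)}$ be a small box for $\Mult$ around $(g_0,h_0)$. Composing the right inverses for $R'$ and $R''$, we obtain smooth right inverses over $P$ for both projections of $R'_g\circ R''_h$.

Fix a plaque of $P$, lying over $k\in G$, and fix $\zeta\in\EE_{\sz(k)}$. Choose composable sections $w',w''$ such that $w'\circ w''$ has $\sz^*\EE$-component $\zeta$ on this plaque. By Lemma \ref{lem:leibniz}, the derivative $\p_Z(w'\circ w'')$ lies in $R'_g\circ R''_h$. On the plaque its $\sz^*\EE$-component is zero, so it lies in the closed subspace $I_k$. Hence $w'\circ w''$ is constant modulo $I_k$ on the plaque.

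It follows that $R'_g\circ R''_h$ depends only on $gh$. This defines $R$ on the open set $\Mult(P)$. Restricting the right inverses to $\{y=0\}\subset P$ shows that $R$ is admissible.

Every element of $R$ is a value of some product $w'\circ w''$. The vector components $(v',v'')$ form a vector field on $P$. With it, $w'$, $w''$ and $w'\circ w''$ are sections along $\pr_1$, $\pr_2$ and $\Mult$. By Lemmas \ref{lem:tensor} and \ref{lem:add}, $\Upsilon_{R'}=0$ and $\Upsilon_{R''}=0$ imply $\Upsilon_R=0$.
\end{proof}

\begin{lemma}\label{lem:sub}
A local integration $R$ on $G$ is an integration if and only if it contains $\gr(\alpha)$ and satisfies $R_g\circ R_h=R_{gh}$ for all composable $g,h$.
\end{lemma}
\begin{proof}
For an integration we have $R_g\circ R_h\subset R_{gh}$. Equality holds because both spaces are Lagrangian. For the converse, we must show that $R$ is closed under inversion. Given $w\in R_g$, choose $w'\in R_{g^{-1}}$ composable with it. Then $w'\circ w\in R_{\sz(g)}=\gr(\alpha)\oplus I$. By \eqref{eq:mult}, we can change $w'$ by an element of $I$ so that $w'\circ w$ is a unit. Then $w'=w^{-1}$.
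\end{proof}

\subsection{Source-connected groupoids}
\begin{theorem}[Integration of Manin pairs]\label{th:main}
For source-connected $G$, the following are equivalent:
\begin{enumerate}
\item $\EE/A$ is $G$-invariant;
\item $\nabla$ has parallel transport;
\item every arrow has a neighborhood that carries a local integration.
\end{enumerate}
They hold in cases (i)--(iii) of Theorem A1. An integration over $G$ exists if and only if they hold and all periods vanish. It is then unique, and it is given by \eqref{eq:explicit}.
\end{theorem}
\begin{proof}
1) \emph{The equivalence.} Proposition \ref{prop:transport} gives (1)$\Rightarrow$(2). Proposition \ref{prop:extend} and \eqref{eq:conn} give (2)$\Rightarrow$(3).

Assume (3), and let $\mu$ be a smooth map into $T^*G$ with $\sz(\mu)=-\pr_{A^*}\zeta$, where $\zeta$ is smooth. Locally, a local integration provides a smooth map $(\zeta',\zeta,v_0+\mu_0)$ into $(I+J)^\perp$, with the same base map as $\mu$. Then $\sz(\mu-\mu_0)=0$, so $\mu-\mu_0=\tz^*\nu$ with $\nu$ smooth. Therefore $\tz(\mu)=-\pr_{A^*}(\zeta'+\an^*\nu)$ is liftable. The other implication in \eqref{eq:inv} follows by inversion. This proves (1).

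In case (i) every smooth map into $A^*$ is liftable, so (1) holds. In cases (ii) and (iii), Proposition \ref{prop:transport} gives (2).

2) \emph{Necessity and uniqueness.} An integration gives (3). Its map $\phi$ is a parallel isomorphism over all of $G$, equal to $\kappa$ along $M$. So the holonomy is trivial, and $\phi_g=\on{Par}_g\circ\kappa$. This is \eqref{eq:explicit}.

3) \emph{Existence.} Assume (2), and suppose that the periods vanish. Then $\phi_g=\on{Par}_g\circ\kappa$ is well defined. Let $R_g$ be the corresponding subspace \eqref{eq:explicit}. Consider the set of arrows near which $R$ is a local integration. The extensions in Proposition \ref{prop:extend} were defined by parallel transport, so this set contains $M$ and every plaque it meets. By \eqref{eq:conn}, $R$ is a local integration on $G$.

4) \emph{Multiplicativity.} Fix $h\in G$, and let $S$ be the set of all $g\in\sz^{-1}(\tz(h))$ with $R_g\circ R_h=R_{gh}$. It contains the unit, since $R$ contains $\gr(\alpha)$ and both sides are Lagrangian. For any $g_0$ in this fiber, Proposition \ref{prop:product} gives a local integration $\widetilde R$ on a box around $g_0h$, with $\widetilde R_{gh}=R_g\circ R_h$ for $g$ near $g_0$. By Lemma \ref{lem:unique}, $R$ and $\widetilde R$ agree either everywhere or nowhere on the plaque through $g_0h$. So $S$ is open and closed, and it is the whole fiber. By Lemma \ref{lem:sub}, $R$ is an integration.
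\end{proof}

This proves Theorem A2. The periods are homomorphisms into real vector spaces, so they vanish if $H^1(\sz^{-1}(m),\R)=0$. Theorem A1 follows.

\subsection{Arbitrary groupoids}
Let $\varpi\colon G_\EE\to G$ be the \'etale space of the sheaf of local integrations. It has a unique manifold structure for which $\varpi$ is a local diffeomorphism.

\begin{proof}[Proof of Theorem B]
1) \emph{$G_\EE$ is a Lie groupoid.} Its source and target are the submersions $\sz\circ\varpi$ and $\tz\circ\varpi$. The product of germs is given by Proposition \ref{prop:product}. It is smooth, because one local integration represents the product for all nearby pairs. It is associative, because the multiplication of $\WW$ is.

By Theorem \ref{th:main}, $\nabla$ has parallel transport over $G^0$, and the image of $\varpi$ contains $G^0$. The germs of the families $R^e$ from Proposition \ref{prop:extend}(a) define a smooth map $M\to G_\EE$. These germs are units, since $R^e_{\tz(g)}\circ R_g$ and $R_g\circ R^e_{\sz(g)}$ are Lagrangian and contain $R_g$.

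Let $R$ be a local integration near $g$. By \eqref{eq:mult} and Lemma \ref{lem:add}, its image $R^{-1}$ under inversion is a local integration near $g^{-1}$. The two products of these germs contain $\gr(\alpha)\oplus I$ along $M$. By Lemma \ref{lem:unique}, they are germs of $R^e$.

2) \emph{The kernel.} By Lemma \ref{lem:unique}, the germs over a unit $m$ correspond bijectively to the elements $u\in\ZZ_m$. The germ belonging to $u$ contains all $(u\zeta,\zeta,\alpha(\zeta))$ along $M$. Hence this correspondence is an isomorphism of \'etale groupoids.

3) \emph{The canonical integration.} Since $\varpi$ is a local diffeomorphism, $G_\EE$ integrates $A$, and its bundle $\WW$ is the pull-back of that of $G$. Assigning to each germ its value defines a local integration on $G_\EE$. By Lemma \ref{lem:sub}, it is an integration.

4) \emph{Splittings.} Smooth sections of $\varpi$ are the same as local integrations on $G$. By Lemma \ref{lem:sub}, such a section is a groupoid morphism exactly when the local integration is an integration.
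\end{proof}

Suppose that $\varpi$ is onto. Conjugation by a lift of $h$ defines a map $\ZZ_{\tz(h)}\to\ZZ_{\sz(h)}$, $z\mapsto z^h$. Choose local sections $\sigma_i$ of $\varpi$ over an open cover $\{U_i\}$ of $G$, and write $\sigma_i(g)\sigma_j(h)=\sigma_k(gh)\,c_{ij}^k(g,h)$. By Theorem B, an integration exists if and only if
\begin{equation}\label{eq:cobound}
c_{ij}^k(g,h)=z_i(g)^h+z_j(h)-z_k(gh)
\end{equation}
for some continuous maps $z_i\colon U_i\to\ZZ$ covering $\sz$. The splitting is then $\sigma_iz_i^{-1}$ on $U_i$. In this case, the integrations form an affine space over the continuous cocycles $z(gh)=z(g)^h+z(h)$.

\section{Special cases and applications}\label{sec:special}

\subsection{The case $M=\on{pt}$}
Here a Manin pair is a convenient Lie algebra $\dd$ with an invariant metric and a Lagrangian subalgebra $\g$. It need not come from a quasi-Lie bialgebra. For example, let $\dd$ consist of the continuous loops in a complex semisimple Lie algebra, with the real part of the residue pairing. The loops that extend holomorphically to the disc form a Lagrangian subalgebra with no closed complement \cite{rud}. Case (iii) of Theorem A1 covers such pairs.

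For Manin triples $(\dd,\g,\bb)$, Theorem A2 and Proposition \ref{prop:poisson} below give the integration theorem of \cite{rah} without the regularity of $G$. (The article \cite{rah} also treats Lie bialgebras that have no double.) They also show that the assumption on the coadjoint action is automatic for Banach Manin triples. For Fr\'echet Manin triples it is not.

\begin{proposition}\label{prop:counter}
There are a contractible Lie group $G$ and a Manin triple $(\dd,\g,\bb)$ with $\g=\on{Lie}(G)$, all modelled on nuclear Fr\'echet spaces, such that $(\dd,\g)$ has no integration over $G$. In fact, for some $g\in G$, every Lagrangian subspace of $\WW_g$ containing $I+J$ meets $0\times0\times T_gG$ nontrivially.
\end{proposition}
\begin{proof}
Let $V$ be the space of real Schwartz functions on $\R$, and let $G=\R\ltimes V$, with $\R$ acting by translations. Let $V_0\subset V$ consist of the functions that vanish to infinite order at $0$, and whose restriction to $\R\setminus\{0\}$ extends holomorphically to $\mathbb C\setminus\{0\}$. As a closed subspace of $V\times\mathcal O(\mathbb C\setminus\{0\})$, it is a nuclear Fr\'echet space, and differentiation acts continuously on it.

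The $L^2$ pairing maps $V_0$ injectively into $V^*$. Since $V_0$ contains the real and imaginary parts of $e^{-x^2-1/x^2}e^{ikx}$ for all $k\in\R$, it separates the points of $V$. Thus $\bb=\R^*\oplus V_0\subset\g^*$ is a $\g$-submodule that separates the points of $\g$. The semidirect product $\dd=\g\ltimes\bb$, with $\bb$ abelian and the duality pairing as metric, gives a Manin triple.

Let $g=(t,0)$ with $t\neq0$. A function that lies both in $V_0$ and in its translate by $t$ is real analytic on all of $\R$. Since it is flat at $0$, it is zero. Hence $\bb\cap\Ad_g^*\bb=\R^*$, and likewise for $g^{-1}$. By \eqref{eq:perp}, the covector of any element of $(I+J)^\perp_g$ therefore vanishes on $u^L$, for all $u\in V$. So $(0,0,u^L)$ lies in every Lagrangian subspace containing $I+J$. By Lemma \ref{lem:linear}(b), this excludes an integration.
\end{proof}

\subsection{Quasi-symplectic groupoids}
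Let $A\subset\T_\eta M$ be a Dirac structure, and write its elements as $\xi=\an(\xi)+\mathsf b(\xi)$. Together with case (ii) of Theorem A1, the next result extends the integration theorem of \cite{bcwz} to convenient manifolds.

\begin{proposition}\label{prop:symp}
An integration of $(\T_\eta M,A)$ over $G$ determines a multiplicative $2$-form $\omega$ on $G$, with
\[ \de\omega=\sz^*\eta-\tz^*\eta,\qquad\iota_{\xi^L}\omega=\sz^*\mathsf b(\xi),\qquad\ker\omega\cap\ker T\sz\cap\ker T\tz=0.\]
If $A\cap TM=0$, so that $A$ is a weak Poisson structure in the sense of \cite{cgm}, then $\ker\omega=0$.
\end{proposition}
\begin{proof}
Given $v\in TG$, use a local right inverse to choose an element of $R$ with $\zeta=\sz(v)$. Adding some $\lambda(\xi)$ makes its vector component equal to $v$. Adding some $\lambda(\nu)$ then makes $\zeta'$ a tangent vector. We obtain an element
\[ w(v)=(\tz(v),\ \sz(v),\ v+\omega^\flat(v))\in R\]
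that depends smoothly on $v$. It is unique, since an element $(0,0,\mu)$ orthogonal to all $w(v)$ is zero.

The form $\omega$ is skew-symmetric because $R$ is isotropic. It is multiplicative because $w(v_1)\circ w(v_2)=w(v_1\circ v_2)$. On the sections $w(v_i)$, Equation \eqref{eq:three} reads $0=-\tz^*\eta+\sz^*\eta-\de\omega$. The second identity follows from $w(\xi^L)=\rho(\xi)-\rho(\nu)$, where $\nu=\mathsf b(\xi)\in T^*M$. Finally, let $\omega^\flat(v)=0$. By Lemma \ref{lem:linear}(b), both $\sz(v)$ and $\tz(v)$ lie in $A\cap TM$, and $v=\sz(v)^L-\tz(v)^R$. This gives both claims on the kernel.
\end{proof}

\subsection{Integration of (quasi-)Lie bialgebroids}
Suppose that $\EE=A\oplus B$ as vector bundles, with $B$ Lagrangian. We regard $B$ as a subset of $A^*$ by means of $\pr_{A^*}$, and put $T^\flat G=\{\mu\in T^*G\mid\sz(\mu)\in B\}$. Together with Theorems A1 and A2, the next result extends the integration theorems of \cite{mx,ilx}.

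\begin{proposition}\label{prop:poisson}
An integration $R$ makes $T^\flat G$ a vector bundle and a subgroupoid of $T^*G$. It determines a skew-symmetric bundle map $\pi^\sharp\colon T^\flat G\to TG$ that is a groupoid morphism. For sections $x_i=\pi^\sharp(\mu_i)+\mu_i$ of its graph,
\[ \la\Cour{x_1,x_2},x_3\ra=\Upsilon_B(\sz\mu_1,\sz\mu_2,\sz\mu_3)-\Upsilon_B(\tz\mu_1,\tz\mu_2,\tz\mu_3).\]
In particular, $\pi$ satisfies the Jacobi identity if $B$ is a Dirac structure. If $\pr_{A^*}\colon B\to A^*$ is an isomorphism, then $T^\flat G=T^*G$.
\end{proposition}
\begin{proof}
Let $R_B\subset R$ be the subgroupoid where $\zeta',\zeta\in B$. Then $R=R_B\oplus\lambda(A)\oplus\rho(A)$, and the right inverses identify $R_B$ locally with $\sz^*B\oplus\tz^*T^*M$. The map $R_B\to T^*G$, $w\mapsto\mu$ is injective by Lemma \ref{lem:linear}(b). Its image is that of $R$. This is $T^\flat G$, because $R$ surjects onto $\sz^*\EE$ and contains all $\lambda(\nu)$.

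Define $\pi^\sharp(\mu)=v$ for $(\zeta',\zeta,v+\mu)\in R_B$. This is a groupoid morphism, and it is skew-symmetric since $R$ and $B$ are isotropic. We have $\zeta=-\sz(\mu)$ and $\zeta'=-\tz(\mu)$. So the formula follows from \eqref{eq:three}, Lemma \ref{lem:tensor} and $\Upsilon_R=0$.
\end{proof}

\subsection{Finite-dimensional groupoids}\label{subsec:finite}
Now let $G$ and $\EE$ be finite-dimensional. Then every arrow lies on a local bisection, and $G_\EE$ can be described in terms of automorphisms of $\EE$.

\begin{proposition}\label{prop:bisection}
Let $b$ be a local bisection through $g$, regarded as a section of $\sz$. Then $\varpi^{-1}(g)$ is in bijection with the germs at $\sz(g)$ of Courant isomorphisms $u$ of $\EE$ that cover $\tz\circ b$ and restrict to $\Ad_b$ on $A$.
\end{proposition}
\begin{proof}
Let $l_b$ denote left translation by $b$, acting on $\TG$. Given $u$, the map $(u,\id,l_b)$ is a local Courant automorphism of $\FF$ preserving $G$, $I$ and $J$. It takes $R^e$ to a local integration near $g$.

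Conversely, let $R$ be a local integration near $g$. Along $b$, the Lagrangian subbundle $N=Tb\oplus\on{ann}(Tb)=l_b(TM\oplus A^*)$ is a complement to both $\ker(\sz)$ and $\ker(\tz)$ in $\TG$. Hence the elements of $R$ with $x\in N$ have the form $(u\zeta,\zeta,l_b\alpha(\zeta))$, for a bundle isomorphism $u$. It is isometric because $R$ and $N$ are isotropic, and it preserves the anchor by \eqref{eq:perp}. It restricts to $\Ad_b$, because $\xi^L-(\Ad_b\xi)^R$ is tangent to $b$. It preserves the bracket by \eqref{eq:three} with $\Phi=b$, where the last term vanishes. By Lemma \ref{lem:unique}, the two constructions are mutually inverse.
\end{proof}

Thus $\varpi$ is onto exactly when all $\Ad_b$ extend locally to $\EE$. No compatibility between these extensions is required. Sometimes this is already enough.

\begin{corollary}
Suppose that the isotropy Lie algebras of $A$ satisfy $(\wedge^2\g_m)^{\g_m}=0$ for a dense set of points $m$. Then an integration over $G$ exists if and only if all $\Ad_b$ extend locally to Courant isomorphisms, and it is unique. In particular, there is one over every source-connected $G$.
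\end{corollary}
\begin{proof}
A section $u$ of $\ZZ$ has the form $\id+r^\sharp\circ\pr_{A^*}$, with $r\in\Gamma(\wedge^2A)$. Since $u$ preserves the anchor, $r_m\in\wedge^2\g_m$. Since $u$ commutes with $\Cour{\xi,\cdot}$ for all $\xi\in\Gamma(A)$, the element $r_m$ is $\g_m$-invariant. So $r=0$ by continuity. Thus $\ZZ=0$, and $\varpi$ is an open embedding. Now apply Theorem B.
\end{proof}

\begin{corollary}
Suppose that $G$ is Hausdorff and $\sz$ is proper. If there is a local integration defined on all of $G$, then there is an integration. Any two integrations are conjugate by a global section of $\ZZ$.
\end{corollary}
\begin{proof}
The map $\sz$ is a locally trivial fibration whose fibers have finitely many components. A continuous map into $\ZZ$ covering $\sz$ is constant on these components. Its average over the components depends continuously on the base point and on parameters, as one sees by choosing a local section of $\sz$ through each component.

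Let $\sigma$ be a global section of $\varpi$, and write $\sigma(g)\sigma(h)=\sigma(gh)c(g,h)$. Associativity gives
\[ c(gh,k)+c(g,h)^k=c(g,hk)+c(h,k).\]
Let $z(h)$ be the average of $c(g,h)$ over $g\in\sz^{-1}(\tz(h))$. Averaging the identity gives $c(h,k)=z(h)^k+z(k)-z(hk)$, which is \eqref{eq:cobound}. Similarly, let $u$ be the average of a cocycle $z$. Then $z(h)=u(\sz(h))-u(\tz(h))^h$, so $z$ acts on splittings as conjugation by $u$.
\end{proof}

In general, the obstruction \eqref{eq:cobound} is not detected by the periods or by the image of $\varpi$, even for compact groupoids.

\begin{example}
Let $M=\R^3/\mathbb Z^3$, $\eta=\de x_1\wedge\de x_2\wedge\de x_3$, and $(\EE,A)=(\T_\eta M,T^*M)$. Let $\Lambda\subset T^*M$ be the lattice spanned by the $\de x_i$. Put $G=\mathbb Z_2\ltimes(T^*M/\Lambda)$, where $\mathbb Z_2$ acts through $f=-\id_M$.

The connection $\nabla$ does not depend on $\eta$, since $\an(A)=0$. For $\eta=0$ there is an integration over $G^0=T^*M/\Lambda$, because $\Lambda$ is Lagrangian \cite{lbm}. So the periods vanish. The form $\eta-f^*\eta=2\eta$ is locally exact. Hence $f$, followed by a local gauge transformation by a $2$-form, is a Courant isomorphism that extends the action of $f$ on $A$. So $\varpi$ is onto.

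However, an integration would give a $2$-form with $\de\omega=\sz^*\eta-\tz^*\eta$, by Proposition \ref{prop:symp}. Pulling back by the global bisection defined by $f$, we would find that $2\eta$ is exact on $M$. So there is no integration over $G$.
\end{example}

\appendix
\section{Courant bracket calculations}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:add}]
Formula \eqref{eq:ups} for $\FF$ is the signed sum of the formulas for its three factors. In a chart, $\TG$ has $c=0$, so its contribution is minus
\[ (\p_{X_1}\mu_2-\p_{X_2}\mu_1)(v_3)+\mu_3(\p_{X_1}v_2-\p_{X_2}v_1)+(\p_{X_3}\mu_1)(v_2)+\mu_2(\p_{X_3}v_1),\]
where $v_i=\Phi'X_i$. The function $\la\Cour{y_1,y_2},y_3\ra$ is the same expression, with $v_i,\mu_i$ replaced by $X_i,\mu_i\circ\Phi'$. The terms without second derivatives of $\Phi$ agree. The remaining terms are, respectively,
\begin{gather*}
\mu_3\big(\Phi''(X_1,X_2)-\Phi''(X_2,X_1)\big)+\mu_2\Phi''(X_3,X_1),\\
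\mu_2\Phi''(X_1,X_3)-\mu_1\Phi''(X_2,X_3)+\mu_1\Phi''(X_3,X_2).
\end{gather*}
They agree since $\Phi''$ is symmetric. This proves \eqref{eq:three}.

Under multiplication, the first two terms of \eqref{eq:three} telescope. The $1$-forms $\Phi^*\mu_i$ add, by the definition of the cotangent groupoid. For fixed $X_i$, the last term of \eqref{eq:three} is linear in the triple of these $1$-forms. This proves additivity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jet}]
Let $m=\tz(g)$, and let $f\colon T_mM\to A_m$ be the derivative of $\xi$ at its zero $m$. The section $\sigma=(\xi,0,-\xi^R)$ of $\FF$ vanishes at $(m,\sz(g),g)$. Its derivative there is
\[ \de\sigma(Y',Y,u)=\big(f(Y'),\ 0,\ -f(\tz(u))^R\big).\]
By \eqref{eq:local}, $(D_\xi w)|_g=-\de\sigma(\an_\FF(w))+\an_\FF^*\la\de\sigma,w\ra$. Write $w|_g=(\zeta',\zeta,v+\mu)$. Since $\tz(v)=\an(\zeta')$, the first term is $-\lambda(f(\an(\zeta')))$. Put $\nu=\la f(\cdot),\zeta'\ra\in T^*_mM$. Since $\tz(\mu)=-\pr_{A^*}\zeta'$, we have
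\[ \la\de\sigma(Y',Y,u),w\ra=\nu(Y')-\nu(\tz(u)).\]
So the second term is $\an_\FF^*(\nu,0,-\tz^*\nu)=\lambda(\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:leibniz}]
The sections $(0,\xi,\xi^L)$ and $(\xi,0,-\xi^R)$ restrict to sections of every local integration. Hence $D'_\xi$ preserves $R'$ and $D_\xi$ preserves $R''$, and the same holds for the pull-backs.

Write $w'=(\zeta_0,\zeta_1,v'+\mu')$ and $w''=(\zeta_1,\zeta_2,v''+\mu'')$. Both operators act on $\zeta_1$ by the pull-back of $\Cour{\xi,\cdot}$, so the results are composable. They act on $\zeta_0$ and $\zeta_2$ by $\p_Z$. This proves the formula for the two $\EE$-components.

For the $\TG$-component, let $\Phi$ be one of the maps $\pr_1,\pr_2,\Mult$. Then $Z$ is $\Phi$-related to $Y=\xi^L,\,-\xi^R,\,0$, respectively. Let $\Lie$ be the pull-back of $\Lie_Y$ to $\Phi^*\TG$; for $\Phi=\Mult$ this is $\p_Z$. For a vector field $X$ on $G^{(2)}$, we have in charts
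\[ \Lie(\Phi'X)=\p_Z(\Phi'X)-\p_X(Y\circ\Phi)=\p_Z(\Phi'X)-\p_X(\Phi'Z)=\Phi'[Z,X].\]
Taking $X=(v',v'')$, we obtain $\p_Z(v'\circ v'')=(\Lie v')\circ(\Lie v'')$. By duality, $\Phi^*(\Lie\mu)=\Lie_Z(\Phi^*\mu)$ for sections $\mu$ of $\Phi^*T^*G$. Applying $\Lie_Z$ to the identity of $1$-forms
\[ \Mult^*(\mu'\circ\mu'')=\pr_1^*\mu'+\pr_2^*\mu''\]
gives $\p_Z(\mu'\circ\mu'')=(\Lie\mu')\circ(\Lie\mu'')$.
\end{proof}

\end{document}
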